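\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Instantaneous Bethe-Salpeter Equation for Positronium:\\
All Levels in Closed Form through Order $m\alpha^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve analytically the instantaneous Bethe-Salpeter equation with
the Coulomb kernel and equal masses, keeping its negative-energy
components. Every level $n\,{}^{2S+1}L_J$ is obtained in closed form
through order $m\alpha^6$, and the remainder is proved to be
$O(m\alpha^7\ln^2\alpha)$. The non-logarithmic $m\alpha^6$ term has so
far been available only from fits to numerical energies. We also find
the wave functions through order $v^2$, and the $S$-$D$, $P$-$F$ and
higher mixing angles for all $n$ and $J$. The singlet-triplet splitting
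of the $S$ states starts at order $m\alpha^6\ln\alpha$, which corrects
an earlier numerical solution. Applied to the no-pair equation, the
method reproduces a published variational energy to about $10^{-12}$
hartree.
\end{abstract}

\maketitle

A fermion and an antifermion of equal mass $m$ obey the Bethe-Salpeter
(BS) equation \cite{BS}
\begin{equation}
(\not\!p_1-m)\,\chi(p)\,(\not\!p_2+m)
=i\int\frac{d^4q}{(2\pi)^4}\,{\cal K}(p,q)\chi(q),
\qquad p_{1,2}=\tfrac12P\pm p .
\end{equation}
We take $P=(M,\mathbf 0)$ and the Coulomb kernel
${\cal K}\chi=-4\pi\alpha\,\gamma^0\chi\gamma^0/(\bp-\bq)^2$. It is
instantaneous, so the relative energy can be integrated out exactly
\cite{Sal}.

Chang, Chen, Li and Wang \cite{CCLW} argued that the resulting equation
should be solved in full, with its negative-energy part and its
constraints. They did so numerically for low $0^{-+}$ and $1^{--}$
states, and extracted corrections of order $v\sim\alpha$ to the wave
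functions and of relative order $v^2$ to the binding energies.
Analytically the levels are known through $m\alpha^5$ \cite{Sal,FM}, and
the $m\alpha^6\ln\alpha$ terms due to Coulomb exchange are known from QED
\cite{logs}. The full QED spectrum is known at order $m\alpha^6$
\cite{QED}, but there the Coulomb ladder is merged with other diagrams
and its constant term cannot be read off. The most accurate studies of
the equation, without \cite{FeM} and with \cite{JM} the negative-energy
part, therefore fit this constant to computed energies. Closed forms at
this order exist for spinless equations \cite{LOR,Con}.

Here we prove that, for fixed $n$ and $\alpha\to0$, each Schr\"odinger
state $n\,{}^{2S+1}L_J$ corresponds to exactly one solution, of mass
\begin{equation}\label{main}
M=2m\Big[1+\frac{g^2}{(n-\delta)^2}\Big]^{-1/2}
+O(m\alpha^7\ln^2\alpha),\qquad g=\frac\alpha2 .
\end{equation}
The quantum defect $\delta$ is given by Eq.~(\ref{d1S}) for ${}^1S_0$, by
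Eq.~(\ref{d3S}) for ${}^3S_1$, and by Eq.~(\ref{dL}) for every $L\ge1$.
The mixing angles and wave functions are Eqs.~(\ref{angle}) and
(\ref{wave}). We first build an explicit approximate solution and bound
its residual, and then evaluate its Rayleigh quotient channel by channel.

Set $m=1$, $U=1/r$, $p=|\bp|$, and
\[
E=M/2,\qquad \kappa=\sqrt{1-E^2},\qquad \omega=\sqrt{p^2+1},\qquad
w=\sqrt{p^2+\kappa^2}.
\]
Constants in $O(\cdot)$ and $\lesssim$ depend on $n$ only. Let
$N=(\boldsymbol\alpha\cdot\bp+\gamma^0)/\omega$ and $P_\pm=(1\pm N)/2$.
Salpeter's equations for $\psi=\int dp^0\,\chi\gamma^0$ are
\begin{equation}\label{salp}
(\omega\mp E)\,P_\pm\psi P_\mp=g\,P_\pm(U\psi)P_\mp,\qquad
P_\pm\psi P_\pm=0 .
\end{equation}
A bound state is a solution with $0<E<1$ and
$\int d^3p\,\omega\,{\rm tr}\,\psi^\dagger\psi<\infty$.

The constraints say that $\psi$ anticommutes with $N$. Their general
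solution is the sum of a singlet and a triplet part, each of the form
$\psi=(1+N)\Gamma(x)+(1-N)\Gamma(y)$, where
\[
\Gamma(x)=x\,\alpha_1\alpha_2\alpha_3\gamma^0\quad(S=0),\qquad
\Gamma(x)=\boldsymbol\alpha\cdot\Big(x-\Pi x+\frac{\Pi x}{\omega}\Big)
-\gamma^0\,\frac{\bp\cdot x}{\omega}\quad(S=1).
\]
For $S=1$ the amplitudes $x,y$ are three-vectors and $\Pi$ projects on
$\bp$. For $S=0$ they are scalars and we put $\Pi=0$. Let
$\Sigma=1-2\Pi$. The matrices $\Gamma$ and $N\Gamma$ for $S=0,1$ have
four different degrees in the anticommuting generators
$\alpha_i,\gamma^0$, so $U$ does not mix them. For $\Psi=(x,y)$,
Eq.~(\ref{salp}) takes the familiar random-phase form \cite{RPA}
\begin{equation}\label{TV}
T\Psi=gV\Psi,\qquad
T=\begin{pmatrix}\omega-E&0\\0&\omega+E\end{pmatrix},\qquad
V=\begin{pmatrix}V_+&V_-\\V_-&V_+\end{pmatrix}.
\end{equation}
With $a=x+y$, $b=x-y$ and $\|f\|_U^2=\la f,Uf\ra$, the traces give
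\begin{equation}\label{form}
2\la\Psi,V\Psi\ra=
\begin{cases}
\|a\|_U^2+\|b/\omega\|_U^2+\|\bp\,b/\omega\|_U^2,&S=0,\\[2pt]
\|a-\Pi a+\Pi a/\omega\|_U^2+\|\bp\cdot a/\omega\|_U^2
+\|\Pi b+(b-\Pi b)/\omega\|_U^2+\|\bp\times b/\omega\|_U^2,&S=1 .
\end{cases}
\end{equation}
For $0^{-+}$ these are the radial equations of Ref.~\cite{CCLW}, whose
two functions are $b/\omega$ and $a$.

By Eq.~(\ref{form}), $V_\pm$ has the kernel
$\rho_\pm(\bp,\bq)/(2\pi^2|\bp-\bq|^2)$. The matrices $\rho_\pm$ are
smooth, bounded together with their first derivatives, and even under
$(\bp,\bq)\to(-\bp,-\bq)$. They satisfy
\begin{equation}\label{rho}
\rho_+(\bp,0)=\frac{\omega+1}{2\omega},\qquad
\rho_-(\bp,0)=\frac{\omega-1}{2\omega}\,\Sigma,\qquad
\rho_+=1-\frac{|\bp-\bq|^2}{4}+\frac i2\,\mathbf S\cdot\bp\times\bq
+O\big((p+q)^4\big).
\end{equation}
We work in a sector of fixed $J,J_z,S$ and parity. In it $x$ has either
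a single value of $L$ or the two values $L=J\pm1$.

We now fix $E$ and treat $1/g$ as an eigenvalue of
$K=T^{-1/2}VT^{-1/2}$. Equation (\ref{form}) says that
$V={\cal V}^\dagger U{\cal V}$, with an isometry
${\cal V}(\bp)={\cal V}(0)+O(p)$. The multiplier ${\cal V}T^{-1/2}$
differs from $\sqrt2\,w^{-1}{\cal V}(0)\,{\rm diag}(1,0)$ by
$O(\omega^{-1/2})$. Kato's inequality $U\le\frac\pi2p$ \cite{Her} and
Hardy's inequality $\|Uf\|\le2\|pf\|$ then give
\begin{equation}\label{gap}
\big\|K-{\rm diag}(2w^{-1}Uw^{-1},0)\big\|\lesssim1
\end{equation}
uniformly in $\kappa$. The comparison operator is compact, and its
nonzero eigenvalues are $1/(n\kappa)$ with the hydrogen multiplicities.
So for small $\kappa$ the spectrum of $\kappa K$ near $1/n$ is an
isolated cluster of at most two eigenvalues, one for each allowed $L<n$.

This accounts for all the levels. For $g<2/\pi$ the operator
$\omega-gV$ is positive, and $T-gV=(\omega-gV)-E\,{\rm diag}(1,-1)$.
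The number of negative directions of $T-gV$ therefore equals the number
of bound states below $2E$. It also equals the number of eigenvalues of
$K$ above $1/g$. Hence at the $i$th level $1/g$ is the $i$th eigenvalue
of $K$, and Eq.~(\ref{gap}) gives $\kappa=(g/n)[1+O(g)]$.

To build the approximate solution, put $Z=n\kappa$, $g_0=Z/E$ and
$h=\frac12w^2-ZU$. Let $\phi$ be the normalized hydrogen function with
$h\phi=0$ and quantum numbers $n,L,S,J$. Define
\begin{equation}\label{trial}
\eta=U\phi=\frac{w^2\phi}{2Z},\qquad
\xi=g_0\,\frac{\omega-E}{\omega(\omega+E)}\,\eta,\qquad
\Psi=\big(\phi+\tfrac12\xi,\ \tfrac12\Sigma\xi\big).
\end{equation}
In momentum space $|\phi|\lesssim\kappa^{5/2+L}w^{-4-L}$ and
$|\xi|\lesssim\kappa^{5/2}\omega^{-3}$. The integrals below are bounded
by splitting the range of $q$ at $p/2$ and $2p$. In this way one finds,
in particular,
\begin{equation}\label{dbl}
\iint\frac{d^3p\,d^3q}{|\bp-\bq|^2}\,
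\frac{\min(1,w_p^2+w_q^2)}{w_p^3\,w_q^{\,i}}\lesssim\ln^2\kappa
\qquad(i=2,3).
\end{equation}

Consider the residual $R=(g_0V-T)\Psi$. The term
$\frac12g_0V(\xi,\Sigma\xi)$ is $O(\kappa^{7/2}\omega^{-3/2})$. Since
$(\omega-E)\phi=g_0\eta-\omega\xi$, the remaining terms of its two
components $R_x,R_y$ are
\[
g_0\int\frac{d^3q}{2\pi^2|\bp-\bq|^2}
\big[\rho_\pm(\bp,\bq)-\rho_\pm(\bp,0)+c_\pm\big]\phi(\bq),\qquad
c_+=\frac{1-E}{2\omega},\quad c_-=-c_+\Sigma .
\]
The difference of the $\rho_+$ is $\lesssim\min(q,1)$, and that of the
$\rho_-$ is $\lesssim\min(q,1)\min(p+q,1)$. For $p\le1$, replace $\rho_+$
by its quadratic polynomial in Eq.~(\ref{rho}). This changes the
difference by $\lesssim q(p+q)^3$ for $q\le1$ and by $\lesssim q^2$ for
$q>1$. If we also replace $g_0$ by $Z$ and $c_+$ by $\kappa^2/4$, the
upper integral becomes the Fourier transform of
\[
R_0=\frac Z2\Big(\frac{\phi'+Z\phi}{r^2}-\frac{\lambda\phi}{r^3}\Big),
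\qquad \lambda=\mathbf L\cdot\mathbf S ,
\]
where the prime denotes $\partial_r$. Integrating the errors gives
\begin{equation}\label{res}
|R_x-R_0\,1_{p\le1}|\lesssim\varepsilon\,\omega^{-3/2},\qquad
|R_y|\lesssim\varepsilon\,\omega^{-1/2}w^{-1},\qquad
\varepsilon=\kappa^{7/2}|\ln\kappa| .
\end{equation}

The term $R_0$ can be removed explicitly. Put $\Lambda=L(L+1)$,
$j=L+\frac12$ and $\sigma=\lambda/\Lambda$, with $\sigma=1$ for $L=0$.
For the reduced radial function $u=r\phi$, the radial equation implies
\[
h\,\frac ur=\frac{u'}{r^2}-\frac u{r^3},\qquad
hu'=\frac{\Lambda u}{r^3}-\frac{Zu}{r^2},\qquad
h\,\partial_Lu=\Big(\frac\kappa r-\frac j{r^2}\Big)u ,
\]
where $\partial_L$ is taken at fixed $\kappa$ and fixed number of nodes.
Hence $h\phi_1=R_0+g_1\eta$ is solved by
\begin{equation}\label{phi1}
r\phi_1=\frac Z2\Big(\frac ur-\sigma u'\Big)
-\frac{Z^2(1-\sigma)}{2j}\,\partial_Lu,\qquad
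g_1=-\frac{Z^2\kappa(1-\sigma)}{2j}.
\end{equation}
This $\phi_1$ is $\kappa^{7/2}$ times a fixed, exponentially decaying
function of $\kappa\mathbf r$. At the origin it is no more singular than
a function of the direction alone. So $|\phi_1|\lesssim\kappa^{7/2}w^{-3}$
in momentum space.

Let $\Psi_1=\Psi+(\phi_1,0)$, $g_*=g_0+g_1$ and $A=T-g_*V$. We have
$|\omega-E-\frac12w^2|\lesssim\min(w^2,w^4)$. The kernels of $g_*V_+-ZU$
and $g_*V_-$ are $\lesssim\kappa\min(1,w_p^2+w_q^2)/|\bp-\bq|^2$. In
$A\Psi_1$ the terms $R_0$, $g_1\eta$ and $h\phi_1$ cancel for $p\le1$,
while for $p>1$ every term is separately
$\lesssim\varepsilon\omega^{-3/2}$. The two components of $A\Psi_1$ thus
obey the bounds on the right of Eq.~(\ref{res}), and
\begin{equation}\label{small}
\|T^{-1/2}A\Psi_1\|\lesssim\varepsilon,\qquad
|\la\phi_1,(A\Psi_1)_x\ra|\lesssim\kappa^7\ln^2\kappa .
\end{equation}

Since $\|T^{1/2}\Psi_1\|\sim\kappa$, the vectors $T^{1/2}\Psi_1$ of a
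cluster are eigenvectors of $\kappa K$ up to a relative residual
$\varrho\lesssim\kappa^{5/2}|\ln\kappa|$. We apply the Kato-Temple
argument \cite{Kato}. Because the cluster is isolated, its eigenspace
lies within $O(\varrho)$ of the span of these vectors. Eliminating the
orthogonal complement then changes the matrix of $\kappa K$ on the span
by $O(\varrho^2)$. When there are two vectors, we shall see that the
diagonal entries differ at order $\kappa^2$ and the off-diagonal entry is
$O(\kappa^4)$. The latter moves the eigenvalues only by $O(\kappa^6)$.
In every case, therefore, $g$ is the Rayleigh quotient of $\Psi_1$ up to
$O(\kappa^6\ln^2\kappa)$.

By Eqs.~(\ref{dbl}) and (\ref{small}),
$\la\Psi_1,A\Psi_1\ra=\la\Psi,A\Psi\ra-\la\phi_1,h\phi_1\ra
+O(\kappa^7\ln^2\kappa)$. The formulas below show that this is
$O(\kappa^5)$. The relative change $O(\kappa^2)$ that $\phi_1$ makes in
the denominator is then immaterial. Equation (\ref{main}) is the relation
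$gE/\kappa=n-\delta$, so we obtain
\begin{equation}\label{master}
\delta=-\frac E\kappa\,
\frac{Q-\la\phi_1,h\phi_1\ra}{\la\Psi,V\Psi\ra}+O(\kappa^5\ln^2\kappa),
\qquad Q=\la\Psi,(T-g_0V)\Psi\ra .
\end{equation}

The quantity $Q$ can be reduced exactly. Write
\[
m_i=\la\phi,r^{-i}\phi\ra,\qquad \bar\phi=\frac\phi\omega,\qquad
d=\phi+\xi-\bar\phi=\frac{p^2+(1-E)^2}{2E}\,\bar\phi,\qquad
D=U-\Sigma U\Sigma .
\]
Insert $a=\phi+(1-\Pi)\xi$ and $b=\phi+\Pi\xi$ in Eq.~(\ref{form}). Use
$2(1+\bp\cdot\bq)=\omega_p^2+\omega_q^2-|\bp-\bq|^2$, and the fact that
$i\mathbf S\cdot\bp\times\bq/(2\pi^2|\bp-\bq|^2)$ is the kernel of
$-\lambda/r^3$. This gives
\begin{align}
2\la\Psi,T\Psi\ra&=2g_0m_1+2g_0\la\eta,\xi\ra
-g_0^2\la\eta,\omega^{-1}\eta\ra,\nonumber\\
2\la\Psi,V\Psi\ra&=\|\phi+\xi\|_U^2+\la\omega\phi,U\bar\phi\ra
-2\pi|\bar\phi_0|^2-\lambda\la\bar\phi,r^{-3}\bar\phi\ra
-\tfrac12\la d,Dd\ra, \label{Vex}
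\end{align}
where the subscript $0$ on a wave function denotes its value at $r=0$.
Now substitute
\begin{equation}\label{sub}
\frac{\omega\phi}E=\phi+\frac{2g_0\,\eta}{\omega+E},\qquad
E\bar\phi=\phi-\frac{2Z\,\eta}{\omega(\omega+E)} .
\end{equation}
The result is
\begin{align}
2Q&=-\frac{g_0^2}{E}m_2
+\frac{g_0^2}{E}\Big\la\eta,\frac{(\omega-E)^2}{\omega(\omega+E)}\eta\Big\ra
+2\pi g_0|\bar\phi_0|^2+g_0^3W
+g_0\lambda\la\bar\phi,r^{-3}\bar\phi\ra+\frac{g_0}2\la d,Dd\ra,
\label{Q}\\
W&=4E\Big\la\frac{\eta}{\omega+E},U\frac{\eta}{\omega(\omega+E)}\Big\ra
-g_0^{-2}\|\xi\|_U^2 .\nonumber
\end{align}
Likewise $\la\Psi,V\Psi\ra$ equals $m_1+O(\kappa^3)$ for $L=0$ and
$m_1-\frac12\lambda m_3+O(\kappa^4)$ for $L\ge1$. The hydrogen moments
are \cite{book}
\begin{equation}\label{mom}
m_1=\frac\kappa n,\qquad m_2=\frac{\kappa m_1}{j},\qquad
m_3=\frac{Zm_2}{\Lambda},\qquad
m_4=\frac{2(3-\Lambda/n^2)}{\Lambda(4\Lambda-3)}\,Z^2m_2 .
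\end{equation}

We begin with the $0^{-+}$ states $n\,{}^1S_0$. Here $\lambda=D=0$,
$\pi\phi_0^2=\kappa^3$ and $\phi'(0)=-Z\phi_0$. Write
$\eta(\bp)=\sqrt{2/\pi}\,\phi_0\,e(p)/p^2$. Both $e$ and $w^2e/p^2$ equal
$1+O(\kappa^2/w^2)$, and the value of $\phi'(0)$ gives
$\int_0^\infty(e-1)\,dp=-\pi Z/2$. We also have
\[
\int_0^\infty\frac{p^2\,dp}{\omega(\omega+1)^3}=\frac13,\qquad
\int_0^\infty\frac{dp}{\omega(\omega+1)}=1 .
\]
The second term of Eq.~(\ref{Q}) is therefore
$8Z^2\kappa^3/(3\pi)+O(\kappa^7)$, and
\begin{equation}\label{origin}
\bar\phi_0=\phi_0\Big[\frac1E-\frac4\pi Z+Z^2+O(\kappa^3)\Big].
\end{equation}

In $W$ we may set $E=1$, at a cost $O(\kappa^5\ln\kappa)$. It then
involves only the multipliers $f_1=1/\omega$ and
$f_2=1/(\omega+1)=\int_0^1t\,(1+t^2p^2)^{-1/2}dt$. Define profiles by
$f_i\,r^{-1}=F_i(r)/r$, and add a third one for later use:
\[
F_1=\frac2\pi\int_0^rK_0(t)\,dt,\qquad F_2=\int_0^1t\,F_1(r/t)\,dt,\qquad
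F_3=2\int_0^1t\,F_1(tr)\,dt .
\]
Here $K_0$ is the modified Bessel function. The Mellin transforms, for
$0<{\rm Re}\,s<1$, are
\[
\int_0^\infty\frac{F_i\,dr}{r^{s+1}}
=\frac{2^{-s}}{\pi s}\,\Gamma\Big(\frac{1-s}2\Big)^2\mu_i(s),\qquad
\mu_1=1,\quad\mu_2=\frac1{2-s},\quad\mu_3=\frac2{2+s}.
\]
Each $f_i$ is a convolution with an integrable, exponentially decaying
kernel. The gradient of $(\phi-\phi_0)/r$ is
$\lesssim\phi_0\min(\kappa^2,r^{-2})$. Consequently
\begin{equation}\label{match}
\frac{r\,f_i\eta}{\phi_0}=F_i(r)+\mu_i(0)\Big(\frac{\phi}{\phi_0}-1\Big)
+O\big(\min(\kappa^2r,1/r)\big).
\end{equation}
Next, $\phi/\phi_0=n^{-1}e^{-t/2}\sum_{i<n}L_i(t)$, with $t=2\kappa r$
and Laguerre polynomials $L_i$. Orthogonality gives
$\int_{t_0}^\infty e^{-t}L_iL_k\,dt/t=-\ln t_0-\gamma_E-H_{\max(i,k)}+O(t_0)$,
where $H_i$ is the harmonic number. Summing over $i$ and $k$,
\[
\int_{r_0}^\infty\frac{\phi^2}{\phi_0^2}\frac{dr}r
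=\ell_n-\ln2r_0-\gamma_E+O(\kappa r_0),\qquad
\ell_n=\ln\frac1\kappa-H_n+\frac12+\frac1{2n}.
\]
Multiply two copies of Eq.~(\ref{match}) and integrate with $dr/r$. The
terms $[F_i-\mu_i(0)](\phi/\phi_0-1)$ and the error terms contribute
$O(\kappa)$. Hence $\la f_i\eta,Uf_k\eta\ra=4\kappa^3[I_{ik}+O(\kappa)]$,
where
\begin{align}
I_{ik}&=\lim_{r_0\to\infty}\Big[\int_0^{r_0}F_iF_k\frac{dr}r
+\mu_i(0)\mu_k(0)(\ell_n-\ln2r_0-\gamma_E)\Big]\nonumber\\
&=\mu_i(0)\mu_k(0)\,\ell_n+\tfrac12(\mu_i\mu_k)'(0)
+\frac1{2\pi}\,{\rm f.p.}\!\int_{-\infty}^\infty
\frac{\mu_i({\rm i}t)\,\mu_k(-{\rm i}t)}{t^2\cosh^2(\pi t/2)}\,dt .
\label{Iik}
\end{align}
The second line, in which f.p.\ is Hadamard's finite part, is the
constant term at $\epsilon\to0$ of Parseval's formula for
$\int F_iF_k\,r^{-1-\epsilon}dr$. The integrals follow from
\[
\int_{-\infty}^\infty\frac{dt}{(t^2+c^2)\cosh^2(\pi t/2)}
=\frac2{\pi c}\sum_{l\ge0}\Big(l+\frac{1+c}2\Big)^{-2}
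\]
at $c=2$ and $c\to0$. With $z=7\zeta(3)/\pi^2$,
$\tilde z=\frac14-2/\pi^2$ and $B=\ell_n-z-\tilde z$, they are
\begin{equation}\label{Ival}
I_{11}=\ell_n-z,\qquad I_{12}=\frac B2+\frac18,\qquad
I_{22}=\frac B4+\frac18,\qquad I_{33}=B-\frac12 .
\end{equation}
Since $1/[\omega(\omega+1)]=f_1-f_2$ and $\xi/g_0=(2f_2-f_1)\eta$ at
$E=1$,
\[
W=4\kappa^3(8I_{12}-8I_{22}-I_{11})+O(\kappa^4)
=4\kappa^3(\ell_n-z-2\tilde z)+O(\kappa^4).
\]
The first term of Eq.~(\ref{Q}) cancels the leading part of the third,
and we are left with
\[
2Q=\kappa^3\Big[-\frac{40}{3\pi}Z^2
+\Big(4\ell_n-4z+2+\frac{48}{\pi^2}\Big)Z^3\Big]+O(\kappa^7).
\]
Finally, $\phi_1=-\frac12Z\phi'$. Multiplying the radial equation by
$r\phi'$ and integrating gives
$\int_0^\infty\phi'^2dr=\phi_0^2(4Z^2-\kappa^2)/(6Z)$. Therefore
$\la\phi_1,h\phi_1\ra=-\frac16Z^3\kappa^3(1-n^{-2})$. Equation
(\ref{master}), with $Z=g+O(g^3)$, now yields
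\begin{equation}\label{d1S}
\delta(n\,{}^1S_0)=\frac{20}{3\pi}g^3
-g^4\Big[2\ell_n+\frac76-\frac1{6n^2}+\frac{24-14\zeta(3)}{\pi^2}\Big],
\qquad \ell_n=\ln\frac{2n}\alpha-H_n+\frac12+\frac1{2n}.
\end{equation}
In particular the ground state has
\begin{equation}\label{ground}
M=2-\frac{\alpha^2}4+\frac{3\alpha^4}{64}-\frac{5\alpha^5}{12\pi}
+\alpha^6\Big[\frac1{16}\ln\frac2\alpha+\frac{11}{512}
+\frac{12-7\zeta(3)}{16\pi^2}\Big]+O(\alpha^7\ln^2\alpha).
\end{equation}

We turn to the $1^{--}$ states, for which the operator $D$ is needed. It
vanishes for singlets, for triplets with $L=J$, and for ${}^3P_0$, since
$\Sigma=\pm1$ there. In the other sectors take the basis $L=J-1,J+1$, with
Condon-Shortley vector harmonics and radial functions positive near
$r=0$. With $C=2\sqrt{J(J+1)}$,
\[
\Sigma=\frac1{2J+1}\begin{pmatrix}1&-C\\-C&-1\end{pmatrix},\qquad
D=\frac{C}{(2J+1)^2}\begin{pmatrix}C&1\\1&-C\end{pmatrix}
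(U_{J-1}-U_{J+1}),
\]
where $U_L$ is $U$ in the $L$th partial wave. Put $k=\lambda+1$, so that
$\Lambda=k(k-1)$. Multiplication by $p$ turns the radial function $u$ of
wave $L=J\mp1$ into the function $\hat u=\mp(u'-ku/r)$ of wave $J$. For a
reduced function $f$ of wave $J$, integration by parts gives
\[
\la pf,(U_{J-1}-U_{J+1})pf\ra
=\int\Big[\Big(f'+\frac{Jf}r\Big)^2-\Big(f'-\frac{(J+1)f}r\Big)^2\Big]
\frac{dr}r=(2J+1)\int f^2\,\frac{dr}{r^3}.
\]
So, if $d$ is $\frac12p^2$ times a function with reduced radial part $u$,
the diagonal and off-diagonal elements are
\begin{equation}\label{Dform}
\tfrac12\la d,Dd\ra=\frac{k(k+1)}{2(2k+1)}\int\hat u^2\,\frac{dr}{r^3},
\qquad
\tfrac12\la d_{J-1},Dd_{J+1}\ra=\frac{\sqrt{J(J+1)}}{4(2J+1)}
\int\hat u_{J-1}\hat u_{J+1}\,\frac{dr}{r^3}.
\end{equation}

For $n\,{}^3S_1$ the only change from the singlet is the last term of
Eq.~(\ref{Q}). We may take $d=\frac12p^2\bar\phi$, and the term becomes
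$\frac{4\pi}3Z\int\bar\phi'^2\,dr/r$. We have
$\omega^{-1}\hat{\mathbf r}=F_3\hat{\mathbf r}$, as is seen by taking the
divergence. The field $[\phi'-\phi'(0)]\hat{\mathbf r}$ has gradient
$\lesssim\kappa\phi_0\min(\kappa,1/r)$. Hence
\[
\frac{\bar\phi'}{\phi'(0)}=F_3(r)+\frac{\phi'}{\phi'(0)}-1
+O\big(\min(\kappa r,\kappa,1/r)\big).
\]
Multiplying the radial equation by $\phi$ and by $\phi'$ and integrating
shows that
$\int_0^\infty(\phi'^2-Z^2\phi^2)\,dr/r=\frac5{12}\phi_0^2(Z^2-\kappa^2)$.
The argument that led to Eq.~(\ref{Iik}) now gives, for this term,
$\frac43Z^3\kappa^3[I_{33}+\frac5{12}(1-n^{-2})+O(\kappa\ln\kappa)]$.
Therefore
\begin{equation}\label{d3S}
\delta(n\,{}^3S_1)=\delta(n\,{}^1S_0)-\frac23\,g^4\,\Delta_n,\qquad
\Delta_n=\ell_n-\frac13-\frac5{12n^2}+\frac{2-7\zeta(3)}{\pi^2},
\end{equation}
and the hyperfine splitting is
\begin{equation}\label{hfs}
M(n\,{}^3S_1)-M(n\,{}^1S_0)=\frac{\alpha^6}{48n^3}\,\Delta_n
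+O(\alpha^7\ln^2\alpha).
\end{equation}

The ${}^3D_1$ states can be treated together with all other states of
$L\ge1$. Now $\bar\phi_0=0$ and $|\eta|\lesssim\kappa^{5/2}w^{-3}$, so
the second term of Eq.~(\ref{Q}) is $O(\kappa^7)$. By Eq.~(\ref{dbl}) we
may replace $W$ by $m_3$ and $d$ by $\frac12p^2\phi$. The kernel of
$\lambda r^{-3}$ is $\lesssim pq/|\bp-\bq|^2$, so Eqs.~(\ref{dbl}) and
(\ref{sub}) also give
$\la\bar\phi,r^{-3}\bar\phi\ra=m_3/E^2-2Zm_4+O(\kappa^6\ln^2\kappa)$
whenever $\lambda\ne0$.

For the integral in Eq.~(\ref{Dform}), note that $f=u'-ku/r$ obeys
$f'=-kf/r+(\kappa^2-2Z/r)u$. Integrating $(f^2/r^2)'$ yields
\[
(k+1)\int\hat u^2\,\frac{dr}{r^3}=(2k-3)Zm_4-(k-1)\kappa^2m_3 .
\]
Collecting terms and using Eq.~(\ref{mom}),
\[
2Q=-\frac{g_0^2}E(1-\sigma)m_2+Z^3m_3-2Z^2\lambda m_4+\tau Z^4m_2
+O(\kappa^7\ln^2\kappa),
\]
where
\begin{equation}\label{tau}
\tau=\frac1{2(2\lambda+3)^2}\Big(\frac6\lambda-\frac{4\lambda+5}{n^2}\Big)
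\quad\text{for }L=J\pm1,\ J\ge1,\qquad\tau=0\quad\text{otherwise}.
\end{equation}
To evaluate $\la\phi_1,h\phi_1\ra$ from Eq.~(\ref{phi1}) we use
\[
\int\frac{uu'}{r^i}\,dr=\frac i2\,m_{i+1},\qquad
\int\frac{u'^2}{r^2}\,dr=(3-\Lambda)m_4+2Zm_3-\kappa^2m_2,\qquad
\la\partial_Lu,h\,\partial_Lu\ra=\frac{m_2}2 .
\]
The last relation comes from differentiating $hu=0$ twice in $L$. They
give
\[
\la\phi_1,h\phi_1\ra=\frac{Z^2}4\Big\{\frac{1+3\sigma(\lambda-1)}2m_4
+(2-5\sigma+\sigma^2)Zm_3
+\Big[\frac\sigma{n^2}-\frac{(1-\sigma)(2-\sigma)}{nj}
+\frac{(1-\sigma)^2}{2j^2}\Big]Z^2m_2\Big\}.
\]
Insert these results and $g_0=gn/(n-\delta)$ in Eq.~(\ref{master}). The
terms linear in $1/n$ cancel, and for every $L\ge1$
\begin{align}
\delta&=\frac{(1-\sigma)\,g^2+c\,g^4}{2L+1},\label{dL}\\
c&=\frac{(1-\sigma)^2}{(2L+1)^2}-\frac{\sigma(5-\sigma)}{2\Lambda}
+\frac\sigma{2n^2}
+\frac{(3-\Lambda/n^2)\,[1+8\lambda+3\sigma(\lambda-1)]}
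{2\Lambda(4\Lambda-3)}-\tau .\nonumber
\end{align}
Here $\sigma=\lambda/\Lambda$, with $\lambda=0$ for singlets and
$\lambda=L,\,-1,\,-L-1$ for triplets with $J=L+1,\,L,\,L-1$. Table I
lists the first cases.

\begin{table}[h]
\caption{The coefficients in Eq.~(\ref{dL}) for the $P$ states and for
${}^3D_1$.}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
 & ${}^1P_1$ & ${}^3P_0$ & ${}^3P_1$ & ${}^3P_2$ & ${}^3D_1$\\ \hline
$1-\sigma$ & $1$ & $2$ & $3/2$ & $1/2$ & $3/2$\\ \hline
$c$ & $\frac{47}{180}-\frac1{10n^2}$ & $\frac{47}{45}+\frac1{10n^2}$
& $\frac{27}{80}+\frac3{20n^2}$ & $\frac{2503}{3600}-\frac{47}{100n^2}$
& $\frac{5743}{25200}-\frac{59}{252n^2}$\\
\hline\hline
\end{tabular}
\end{table}

It remains to treat the mixing of $L=J-1$ with $L=J+1$ for $n\ge J+2$.
The diagonal entries just computed differ by
\begin{equation}\label{split}
\delta_{J+1}-\delta_{J-1}=\frac{3g^2}{J(J+1)(2J-1)(2J+3)}+O(g^3).
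\end{equation}
The two vectors $\Psi_1$ are orthogonal with respect to $T$, because
$\Sigma^2=1$. In Eq.~(\ref{Vex}) only $D$ connects different values of
$L$. The terms containing $\phi_1$ are negligible by Eqs.~(\ref{dbl}) and
(\ref{small}), and Eq.~(\ref{dbl}) again allows $d=\frac12p^2\phi$. The
off-diagonal element of $Q$ is thus
\[
Q_{\rm off}=\frac{Z\sqrt{J(J+1)}}{8(2J+1)}\,X+O(\kappa^7\ln^2\kappa),
\qquad X=\int\hat u_{J-1}\hat u_{J+1}\,\frac{dr}{r^3}.
\]
Put $\kappa_J=(Z^2/J^2-\kappa^2)^{1/2}$. The Coulomb ladder relations read
\[
\hat u_{J-1}=\frac ZJ\,u_{J-1}+\kappa_Ju_J,\qquad
\hat u_{J+1}=\frac Z{J+1}\,u_{J+1}+\kappa_{J+1}u_J .
\]
The same relations express $u_{J\pm1}$ through $u_J$ and $u_J'$. With the
moments (\ref{mom}) of wave $J$ they give
\[
\int u_{J-1}u_J\,\frac{dr}{r^3}=\frac{\kappa_Jm_2}{2J-1},\qquad
\int u_{J+1}u_J\,\frac{dr}{r^3}=\frac{\kappa_{J+1}m_2}{2J+3}.
\]
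Moreover $\int u_{J-1}u_{J+1}\,dr/r^3=0$ \cite{PS}. Hence
$X=8Z\kappa_J\kappa_{J+1}m_2/[(2J-1)(2J+3)]$. On the scale of $\delta$
the off-diagonal entry is $nQ_{\rm off}/\kappa^2=O(\kappa^4)$, as
announced. Dividing it by Eq.~(\ref{split}) gives the mixing angle
\begin{equation}\label{angle}
\vartheta=\frac{\alpha^2\sqrt{J(J+1)}}{6(2J+1)^2}
\sqrt{\Big(1-\frac{J^2}{n^2}\Big)\Big(1-\frac{(J+1)^2}{n^2}\Big)}
+O(\alpha^3\ln^2\alpha).
\end{equation}
For example, $\vartheta=2\sqrt5\,\alpha^2/243$ for $3\,{}^3S_1$ and
$3\,{}^3D_1$.

The bound on $\varrho$, together with $T\ge{\rm diag}(1-E,1)$, also
controls the wave functions. Up to normalization, and with errors in
$L^2$,
\begin{equation}\label{wave}
x=\phi+\phi_1\pm\vartheta\,\phi^{(2J-L)}+O(\alpha^{5/2}\ln\alpha),\qquad
y=\tfrac12\Sigma\xi+O(\alpha^{7/2}\ln\alpha).
\end{equation}
Here $\phi^{(2J-L)}$ is the partner hydrogen function, the upper sign is
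for $L=J-1$, and the term is absent if there is no partner. This
completes the proof.

The $\alpha^5$ term and the logarithm in Eq.~(\ref{ground}) agree with
Refs.~\cite{FM,logs}. The new constants can be tested on the no-pair
equation, in which $y$ is dropped. The proof goes through with
$\Psi=(\phi+\frac12\xi,0)$, and for the singlet
$2\la\Psi,V\Psi\ra=\|x\|_U^2+\la\omega x,Ux/\omega\ra-2\pi|(x/\omega)_0|^2$.
Three things change. The second term of Eq.~(\ref{Q}) is halved. The
coefficient $4/\pi$ in Eq.~(\ref{origin}) becomes $2/\pi+1/2$. And
$W/4\kappa^3$ becomes
$I(f_2+\frac12,\,f_1-f_2+\frac12f_1^2)-\frac14\tilde z$, where $I$ is the
bilinear extension of $I_{ik}$. The multipliers $1$ and $f_1^2$ have the
profiles $1$ and $1-e^{-r}$, so that
\[
I(1,f_1)=\ell_n,\qquad I(1,f_2)=\frac{\ell_n}2+\frac14,\qquad
I(1,f_1^2)=\ell_n-\ln2,
\]
\[
I(f_1^2,f_2)=I(1,f_2)-\frac2\pi\int_0^\infty f_2\arctan p\,\frac{dp}p
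=\frac{\ell_n}2-\frac14+\frac{1-2G}\pi ,
\]
where $G$ is Catalan's constant. To the same accuracy as before, the
no-pair ground state has
\begin{equation}
M=2-\frac{\alpha^2}4+\frac{3\alpha^4}{64}
-\Big(\frac5{24\pi}+\frac1{16}\Big)\alpha^5
+\frac{\alpha^6}{64}\Big[4\ln\frac2\alpha+\frac{19}8-\ln2
+\frac{6-4G}\pi+\frac{12-7\zeta(3)}{\pi^2}\Big].
\end{equation}
At $\alpha^{-1}=137.035999084$ this gives
$M-2=-0.249\,997\,552\,781$ hartree. The variational value of
Ref.~\cite{FeM} is $-0.249\,997\,552\,780$ hartree. The non-logarithmic
$\alpha^6$ term contributes $2.5\times10^{-10}$ hartree, so the
comparison tests it to better than one percent.

For the full equation, Eq.~(\ref{ground}) gives $M-2=-6.802780$ eV, and
Eq.~(\ref{hfs}) gives a ground-state splitting of $+6.8\times10^{-9}$ eV.
Reference \cite{CCLW} found $-6.8026953$ eV for the singlet and
$-6.8027275$ eV for the triplet, and interpreted the difference as a
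hyperfine splitting of order $m\alpha^4$. Equation (\ref{hfs}) excludes a
splitting of that order, in line with the absence of a spin-spin force in
the Coulomb part of the Breit-Pauli Hamiltonian. A likely cause of the
discrepancy is the expansion in discrete Schr\"odinger states, which do
not form a complete set. The ordering found there, $3\,{}^3D_1$ below
$3\,{}^3S_1$, is confirmed by Eq.~(\ref{split}).

These results are expansions at fixed $n$ and equal masses. They describe
the Coulomb ladder, and the observed positronium levels also involve
transverse photons, crossed diagrams and annihilation. For calculations
that start from the instantaneous equation, or that match it to an
effective theory, Eq.~(\ref{wave}) separates the different corrections.
Those of order $v$ are kinematic and are contained in the matrices
$\Gamma$ and $N$. The dynamical corrections and the mixing begin at order
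$v^2$, and the negative-energy amplitude begins at order $v^{5/2}$.

\end{document}
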